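\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{defi}[theorem]{Definition}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\title{Forbidden Intersections of Spanning Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $t\ge2$ and large $n$, the largest families of spanning trees of $K_n$ in which any two trees share at least $t$ edges are obtained by fixing a forest with $t$ edges. We prove that for $t\le(1/3-\eps)n$ the same conclusion holds if we only forbid two trees to share \emph{exactly} $t-1$ edges, and that the constant $1/3$ is best possible. For every larger $t$ we determine, up to $o(n)$, the shortest interval $[s,t-1]$ of intersection sizes that has to be forbidden. The proof combines the Frankl--Wilson method, sums of two primes, a second moment argument for random mappings, and spread approximations.
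\end{abstract}

\maketitle

\section{Introduction}

Let $\T_n$ be the set of labelled spanning trees of the complete graph $K_n$, each viewed as a set of $n-1$ edges. A family of sets \emph{avoids} a set $L$ of integers if $|A\cap B|\notin L$ for all members $A,B$, equal or not. It is \emph{$t$-intersecting} if it avoids $[0,t-1]$.

The simplest $t$-intersecting families of trees are the \emph{trivial} ones, made up of all trees through a fixed forest with $t$ edges. Counting isolated vertices, such a forest has $n-t$ components. We call it \emph{balanced} if their orders differ by at most one. Balanced forests lie in the most trees, and we write $M=M(n,t)$ for this number. For $t\le n/2$ the balanced forests are the matchings, and $M=2^tn^{n-t-2}$.

In this work we ask how many intersection sizes must be forbidden to force a family to have at most $M$ members.

\subsection{Erd\H{o}s--Ko--Rado and Erd\H{o}s--S\'os Combinatorics}

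The analogue for trees of the Erd\H{o}s--Ko--Rado theorem \cite{EKR} is due to Frankl, Hurlbert, Ihringer, Kupavskii, Lindzey, Meagher and Pantangi.

\begin{theorem}[Frankl et al.\ \cite{source}]\label{thm:source}
Let $n\ge2^{19}$ and $2\le t\le n/(4032\log_2n)$. A $t$-intersecting family in $\T_n$ has at most $2^tn^{n-t-2}$ members, and only the trivial families of matchings attain this bound.
\end{theorem}

Saengrungkongka \cite{Sae} extended the range to $t\le cn$. Independently, Iarovikova and Kupavskii covered every $t$.

\begin{theorem}[Iarovikova and Kupavskii \cite{IK}]\label{thm:IK}
Let $n$ be large and $2\le t\le n-2$. A $t$-intersecting family in $\T_n$ has at most $M$ members, and only the trivial families of balanced forests attain this bound.
\end{theorem}

Erd\H{o}s and S\'os asked when results of this kind survive if $t-1$ is the only forbidden size. For $k$-subsets of a very large ground set, Frankl and F\"uredi \cite{FF} proved that they do when $k\ge2t$, and they also treated forbidden intervals. For permutations the question was studied by Ellis and Lifshitz \cite{EL}, by Kupavskii and Zakharov \cite{KZ}, and by Keller, Lifshitz and Sheinfeld \cite{KLS}, who reached $t\le cn/\log n$. We know of no earlier result of this type for trees.

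\subsection{Main Results}

A tree has $n-1$ edges, so the Frankl--F\"uredi theorem suggests that one forbidden size should suffice up to $t\approx n/2$. The true threshold is $n/3$.

\begin{theorem}\label{thm:single}
Let $\eps>0$ and $n\ge n_0(\eps)$.
\begin{enumerate}[(i)]
\item If $2\le t\le(\frac13-\eps)n$ and no two trees of $\cF\subset\T_n$ share exactly $t-1$ edges, then
\[|\cF|\le2^tn^{n-t-2}.\]
The bound is attained only by the trivial families of matchings.
\item If $\frac n3+\frac{3n}{\log n}\le t\le n-2$, then there is a family of more than $M$ trees, no two of which share exactly $t-1$ edges.
\end{enumerate}
\end{theorem}

This is a special case of a theorem for all $t$. Let $h=h(n,t)$ be the least number of components of a balanced forest with $t$ edges that together contain at least $n-t$ vertices. Then
\begin{equation}\label{eq:h}
h=n-2t\ \text{ if }t\le n/3,\qquad h\le\lceil(n-t)/2\rceil\ \text{ if }t\ge n/3.
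\end{equation}

\begin{theorem}\label{thm:main}
Let $\eps>0$, $n\ge n_0(\eps)$ and $1\le s<t\le n-2$.
\begin{enumerate}[(i)]
\item If $s\le h-\eps n$ and $\cF\subset\T_n$ avoids $[s,t-1]$, then $|\cF|\le M$. The bound is attained only by the trivial families of balanced forests.
\item If $s\ge h+3n/\log n$, then some family of more than $M$ trees avoids $[s,t-1]$.
\end{enumerate}
\end{theorem}

By \eqref{eq:h}, Theorem~\ref{thm:single} is the case $s=t-1$. We also recover Theorem~\ref{thm:IK}. It follows directly from Proposition~\ref{prop:peel} when $n-t\le\eps_0n$, and from the case $s=1$ otherwise. As in \cite{IK}, we do not compute $n_0$.

There are two main steps. In Section~\ref{sec:rank} we show that each tree of $\cF$ is almost determined by $n-1-t$ of its edges. The idea of extending the Frankl--Wilson theorem by means of sums of primes comes from Keevash and Long \cite{KL}, though we use it differently in order to get a sharp exponent. In Section~\ref{sec:dense} we compare different trivial families through one random mapping of $[n]$, and find a trivial family in which $\cF$ is dense. From there we can use the spread approximations of \cite{KZ}.

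\section{Notation and Background}

Logarithms are natural. We put $m=n-t$ and $q=\lfloor n/m\rfloor$. For families $\cF,\cS$ and a set $X$ we write
\[\cF[X]=\{A\in\cF:X\subset A\},\quad\cF(X)=\{A\setminus X:A\in\cF[X]\},\]
and $\cF[\cS]=\bigcup_{X\in\cS}\cF[X]$. The number of sets of at most $r$ edges of $K_n$ is at most $e^nn^r$. It is at most $e^{o(n)}n^r$ if $r=o(n)$.

Asymptotic statements refer to an arbitrary sequence of instances with $n\to\infty$ and $\eps$ fixed, and implied constants may depend on $\eps$. We may choose the worst instance for each $n$. So an $o(\cdot)$ term in a conclusion is uniform once the $o(\cdot)$ terms in the hypotheses are fixed.

\begin{lemma}[see {\cite[Lemma 6]{LMS}}]\label{lem:count}
A forest with components of orders $q_1,\dots,q_k$ lies in exactly $q_1\cdots q_k\,n^{k-2}$ trees of $\T_n$.
\end{lemma}

Put
\[\theta=\frac{(1+1/q)^q}{qn}\le\frac2n,\qquad\psi(x)=\frac{x}{q(1+1/q)^{x-q}}.\]
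By Bernoulli's inequality, $\psi(x)\le1$ for positive integers $x$, with equality exactly at $q$ and $q+1$. For a forest $S$, Lemma~\ref{lem:count} becomes
\begin{equation}\label{eq:theta}
|\T_n[S]|=M\theta^{|S|-t}\prod_i\psi(q_i)\le M\theta^{|S|-t}.
\end{equation}
We call $S$ \emph{nearly balanced} if $t\le|S|\le t+o(n)$ and $|\T_n[S]|\ge Mn^{t-|S|}e^{-o(n)}$. The order of the component containing a vertex $v$ is denoted by $q(v)$.

\begin{lemma}\label{lem:balanced}
We have $h<m^2/n+1$. Suppose that $m\ge\eps n$ and $S$ is nearly balanced. Then $q(v)\in\{q,q+1\}$ for all but $o(n)$ vertices. Moreover, if $y\ge0$, $x_v\in[0,1]$ and $\sum_vx_v\ge m-y$, then
\[\sum_vx_v/q(v)\ge h-y-o(n).\]
\end{lemma}
\begin{proof}
For a balanced forest and $\sum x_v=m$, the sum is least when $x$ is the indicator of $m$ vertices in the largest components. It then exceeds $h-1$. The choice $x_v=m/n$ gives the first claim.

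Since $q\le1/\eps$, there is $c>0$ with $\psi(x)\le e^{-cx}$ for all $x\notin\{q,q+1\}$. So \eqref{eq:theta} gives the second claim. As $S$ has $m-o(n)$ components, the numbers of components of orders $q$ and $q+1$ are within $o(n)$ of those in a balanced forest. The last claim follows.
\end{proof}

\begin{lemma}\label{lem:det}
Let $S$ be a forest and let $T$ be uniform in $\T_n[S]$.
\begin{enumerate}[(i)]
\item For any edge set $E$, the variable $|(T\setminus S)\cap E|$ is distributed as a sum of independent Bernoulli variables.
\item If $T'\in\T_n$ and $T'\cap S\neq\emptyset$, then $\Pr[T\cap T'\subset S]\ge n^{-9}/16$.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider the vectors $x\in\mathbb R^n$ that have sum zero and are constant on the components of $S$. On this space, let $\lambda_i\in[0,1]$ be the eigenvalues of the form $\frac1n\sum_{uv\in E}(x_u-x_v)^2$. The matrix-tree theorem for $K_n/S$ gives $\E\,y^{|(T\setminus S)\cap E|}=\prod_i(1-\lambda_i+\lambda_iy)$. This proves (i).

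For (ii), take $E=T'$, so that $\sum\lambda_i<2$. The complement of a tree is connected unless the tree is a star. Hence $H=(K_n\setminus T')\cup S$ is connected. For a unit eigenvector $x$, a path in $H$ from its largest entry to its smallest shows that
\[n(1-\lambda_i)=\sum_{uv\in H}(x_u-x_v)^2\ge n^{-2}.\]
At most three $\lambda_i$ exceed $1/2$, and the others satisfy $1-\lambda_i\ge4^{-\lambda_i}$. Thus $\prod(1-\lambda_i)\ge n^{-9}/16$.
\end{proof}

A non-empty family $\cG$ is \emph{$r$-spread} if $|\cG(X)|\le r^{-|X|}|\cG|$ for all $X$. If $X$ maximizes $|\cG(X)|r^{|X|}$ among the supersets of a given set, then $\cG(X)$ is $r$-spread.

\begin{theorem}[Spread lemma \cite{ALWZ,FKNP}]\label{thm:spread}
There is an absolute constant $K$ with the following property. Let $\cG$ be an $r$-spread family of sets of size at most $n$. Select each element independently with probability $p\ge K(\log n)/r$. Then the selected set contains a member of $\cG$ with probability at least $2/3$.
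\end{theorem}

We need two facts about primes. The second is a localized form of the classical theorem that almost all even numbers are sums of two primes.

\begin{lemma}\label{lem:primes}
Let $\zeta>0$ and let $z$ be large in terms of $\zeta$.
\begin{enumerate}[(i)]
\item For $0\le x\le z$ there is a prime in $(x,x+z^{2/3}]$.
\item For all but $\zeta z$ even numbers $k\le z$, every subinterval of $[0,k]$ of length $\zeta z$ contains a prime $p$ such that $k-p$ is prime.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) is due to Ingham \cite{Ing}. For (ii), let $W$ be the product of the primes up to a bound that grows slowly with $z$, and put $y=\lceil z/W\rceil$. For $a\in[W]$ coprime to $W$, set $\nu_a(x)=\frac{\varphi(W)}W\log(Wx+a)$ if $x\in[y]$ and $Wx+a$ is prime, and $\nu_a(x)=0$ otherwise.

The $U^2$ case of \cite[Theorem 7.2]{GT} states that the Fourier transform of $\nu_a-1_{[y]}$ has $L^4$ norm $o(y^{3/4})$, uniformly in $a$. By M.~Riesz's theorem on partial sums, this remains true after restricting to an interval $I\subset[y]$. By Parseval and H\"older,
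\[\|(\nu_a1_I)*\nu_{a'}-1_I*1_{[y]}\|_2=o(y^{3/2}).\]
The second convolution equals $|I|$ at the points of $[y]$ to the right of $I$. So if $|I|\ge\zeta y/4$, the first is positive at all but $o(y)$ of them. Every even residue modulo $W$ has the form $a+a'$. To finish, let $I$ run over a partition of $[y]$ into intervals with lengths between $\zeta y/4$ and $\zeta y/3$.
\end{proof}

\section{A Lower Bound Beyond the Threshold}

We add exponentially few trees to a trivial family, in relative terms, and have to delete superexponentially few.

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Let $S$ be a balanced forest with $t$ edges whose components are paths. Let $U$ be a set of $m$ vertices covered by $h$ of its components. Let $S'$ be the star joining one vertex of $U$ to the $t$ vertices outside $U$, so $|S\cap S'|\le2$. Put $g=\lceil2n/\log n\rceil$.

Let $\cF_1$ consist of the trees of $\T_n[S]$ with fewer than $g$ edges in $S'\setminus S$. By \eqref{eq:theta},
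\[M-|\cF_1|\le\binom ng(2/n)^gM\le e^{-(2-o(1))n}M.\]
Let $\cF_2$ consist of the trees $S'\cup R$, where $R$ is a tree on $U$ with $|R\cap S|\le3$. A random tree on $U$ has on average fewer than two edges of $S$. Since $M\le(n/m)^mn^{m-2}$,
\[|\cF_2|\ge\tfrac12m^{m-2}\ge\tfrac12(m/n)^{2m}M\ge\tfrac12e^{-n}M.\]

Both families are $t$-intersecting. If $T\in\cF_1$, then $T\setminus S$ has at most $h-1$ edges inside $U$. So $T$ shares at most $(g+1)+3+(h-1)<s$ edges with each tree of $\cF_2$. Thus the two families are disjoint, and their union avoids $[s,t-1]$ and has more than $M$ members.
\end{proof}

\section{An Upper Bound on the Rank}\label{sec:rank}

In this section $\log n\le z\le n$, and every family consists of edge sets of one common size, which is at most $z$.

\begin{defi}[rank]
A family $\cG$ has \emph{rank at most $r$} if there is a map $J$ on $\cG$, with $J(G)\subset G$ and $|J(G)|\le r$, that takes each value at most $e^{O(z)}$ times.
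\end{defi}

We use two rules, each to a bounded depth. First, a union of $e^{O(z)}$ families of rank at most $r$ has rank at most $r$. Second, suppose that each $G\in\cG$ is assigned a \emph{kernel} $K(G)\subset G$. If the family of kernels has rank at most $r$, and each \emph{link} $\{G\setminus K:K(G)=K\}$ has rank at most $r'$, then $\cG$ has rank at most $r+r'$. For this, take the union of the two chosen subsets; it can be split in at most $2^z$ ways.

The next lemma is the linear algebra argument of Ray-Chaudhuri and Wilson \cite{RW} and of Frankl and Wilson \cite{FW}.

\begin{lemma}\label{lem:alg}
Let $\cG$ be a family of $j$-sets.
\begin{enumerate}[(i)]
\item If distinct members have at most $r$ different intersection sizes, then $\cG$ has rank at most $r$.
\item If $\cG$ avoids $\{\ell\}$, where $\ell\ge0$ and $p=j-\ell$ is prime, then $\cG$ has rank at most $\max(\ell,p-1)$.
\end{enumerate}
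\end{lemma}
\begin{proof}
Suppose that a polynomial $P$ of degree at most $r$ vanishes at the intersection sizes of distinct members, but not at $j$. We work over $\mathbb Q$, or over $\mathbb F_p$ with $r<p$. The matrix $(P(|G\cap G'|))$ is invertible. Expanding $P$ in binomial coefficients factors it through the inclusion matrix of $\cG$ against the sets of size at most $r$. So the inclusion matrix has independent rows, and a non-zero term of a maximal minor gives an injective map $J$. This proves (i).

For (ii), use $P(x)=\prod_{i=1}^{p-1}(x-j+i)$ over $\mathbb F_p$. This works directly if $\ell<p$. If $\ell\ge p$, first assign arbitrary kernels of size $\ell-p+1$, and apply the previous case to the links.
\end{proof}

\begin{lemma}\label{lem:colour}
If $\cG$ avoids $L$, then the $i$-sets of the form $G\cap G'$ with $G,G'\in\cG$ can be covered by $e^{O(z)}$ families that avoid $L$.
\end{lemma}
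\begin{proof}
Fix one representation $K=G\cap G'$ of each such set. Colour the edges red, blue and green uniformly at random. Call $K$ \emph{good} if $K$ is red, $G\setminus K$ is blue and $G'\setminus K$ is green. Good sets satisfy $K_1\cap K_2=G_1\cap G_2'$, so they form a family that avoids $L$. There are at most $n^{2z}$ sets, and each is good with probability at least $9^{-z}$. So $O(9^zz\log n)$ colourings cover them all.
\end{proof}

We \emph{split $\cG$ along} a set $\Lambda$ of integers as follows. Go through $i\in\Lambda$ in decreasing order. Let $\cG_i$ consist of the remaining members $G$ for which some remaining $G'$, possibly $G$ itself, has $|G\cap G'|=i$. Set $K(G)=G\cap G'$, and remove $\cG_i$.

Then $\cG_i$ avoids the elements of $\Lambda$ larger than $i$, and the final remainder $\cG_*$ avoids $\Lambda$. By Lemma~\ref{lem:colour}, when bounding the rank of the kernels we may assume that they avoid whatever $\cG$ avoids.

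\begin{lemma}\label{lem:half}
Let $a\ge0$ and $a+j\le z$. A family $\cG$ of $j$-sets that avoids $L_a=\{x\ge1:x+a\text{ is prime}\}$ has rank at most $j/2+o(z)$.
\end{lemma}
\begin{proof}
Fix $\zeta>0$. Let $\Lambda$ be the set of $i\le j$ of the form $x+p$, with $x\in L_a$, $p$ prime and $|p-i/2|\le\zeta z$. Apply Lemma~\ref{lem:primes}(ii) to $k=i+a$ and the interval $[i/2,i/2+\zeta z]$, for $i\ge4\zeta z$. It shows that $\Lambda$ contains all but $5\zeta z$ of the $i\in[0,j]$ with $i+a$ even.

Split $\cG$ along $\Lambda$. By Lemma~\ref{lem:alg}(i), $\cG_*$ has rank at most $j/2+6\zeta z$, and the links in $\cG_i$ have rank at most $(j-i)/2+6\zeta z$. By Lemma~\ref{lem:alg}(ii), the kernels in $\cG_i$ have rank at most $i/2+\zeta z$. So $\cG$ has rank at most $j/2+7\zeta z$, and the multiplicity bound does not depend on $\zeta$.
\end{proof}

\begin{proposition}\label{prop:rank}
Fix $\gamma>0$. Let $1\le s<t$ be any integers with $t+2s\le(1-\gamma)z$, and let $j\le z$. A family $\cG$ of $j$-sets that avoids $[s,t-1]$ has rank at most $z-t+z^{2/3}$.
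\end{proposition}
\begin{proof}
If $j<t$, then $j<s\le z-t$ and there is nothing to prove. So let $j\ge t$.

\emph{Case 1: $t\ge2s$.} Put $j'=\min(j,2t-s)$ and split along $[0,j']$. Kernels of size $i<s$ have rank less than $s$. For kernels of size $i\ge t$, sharing at least $t$ elements is an equivalence relation, because $2t-i\ge s$. Each class has rank at most $i-t$ by Lemma~\ref{lem:alg}(i), and any $s$ elements of a kernel identify its class. Enlarging $J$ to size $s$ where necessary, we see that the kernels have rank at most $\max(s,j'-t)$.

The links and $\cG_*$ have rank at most $j-j'$, again by Lemma~\ref{lem:alg}(i). The total is $\max(s,j-t)$ if $j'=j$, and $j-t$ otherwise. Both are at most $z-t$.

\emph{Case 2: $t<2s$ and $t-s\ge\gamma z/4$.} Choose a prime $p\in(j-t,j-t+z^{2/3}]$. Then $\ell=j-p$ lies in $[s,t-1]$, and $\ell<2s\le z-t$. Apply Lemma~\ref{lem:alg}(ii).

\emph{Case 3: $t-s<\gamma z/4$.} Now $3t\le(1-\gamma/2)z$. Put $\ell=t-1$ and split along $\{\ell+p\le j:p\text{ prime}\}$. If $p>\ell$, Lemma~\ref{lem:alg}(ii) shows that $\cG_{\ell+p}$ has rank at most $(p-1)+(j-\ell-p)=j-t$.

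If $p\le\ell$, the kernels in $\cG_{\ell+p}$ have rank at most $\ell$, and the links avoid $L_p$. In $\cG_*$ we assign arbitrary kernels of size $\ell$, and the links avoid $L_0$. In both situations Lemma~\ref{lem:half} bounds the rank by $\ell+(z-\ell)/2+o(z)\le z-t$.
\end{proof}

From now on $s$ and $t$ are as in Theorem~\ref{thm:main}(i). A family of trees is \emph{admissible} if it avoids $[s,t-1]$. By \eqref{eq:h} and Lemma~\ref{lem:balanced},
\begin{equation}\label{eq:range}
m\ge\eps n,\qquad t+2s\le(1-\eps)n,\qquad s<m^2/n-\eps n+1.
\end{equation}

\begin{cor}\label{cor:rank}
Let $\cF$ be admissible, and let $\mathcal I_j$ be the family of $j$-sets of the form $T\cap T'$ with $T,T'\in\cF$.
\begin{enumerate}[(i)]
\item There is a map $J$ on $\cF$, with $J(T)\subset T$ and $|J(T)|=m-1$, that takes each value at most $e^{O(n)}$ times.
\item $|\mathcal I_j|\le e^{O(n)}n^{\max(j,(1-\eps/2)n)-t}$.
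\item If $\sqrt n\le d\le\eps n$, $|Y|\le t-d$ and $j\ge s+\eps n/2$, then
\[|\mathcal I_j[Y]|\le e^{O(n)}n^{j-|Y|-d/10}.\]
\end{enumerate}
\end{cor}
\begin{proof}
For (i), apply Proposition~\ref{prop:rank} with $z=n-1$. Deleting up to $n^{2/3}$ edges from $J(T)$, or adding edges of $T$ to it, increases the multiplicity by a factor $e^{O(n)}$. For (ii), use Lemma~\ref{lem:colour} and take $z=\max(j,\lceil(1-\eps/2)n\rceil)$.

In (iii) we may assume that $j\ge t$, as otherwise $\mathcal I_j$ is empty. Put $g=\lfloor d/10\rfloor$ and $t^*=\max(s+1,|Y|+g)$. Then $t^*-1\in[s,t-1]$ and $j-t^*\ge4g$. There are at most $e^nn^{t^*-g-|Y|}$ sets $Y'\supset Y$ of size $t^*-g$. For each of them, $\mathcal I_j(Y')$ is covered by $e^{O(n)}$ families that avoid $\{g-1\}$, and its members have size $z=j-t^*+g\ge5g$. Proposition~\ref{prop:rank}, with $(g-1,g)$ in place of $(s,t)$, gives $|\mathcal I_j(Y')|\le e^{O(n)}n^{j-t^*}$. Sum over $Y'$.
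\end{proof}

\section{Large Families have Dense Pieces}\label{sec:dense}

We first find a popular forest up to a factor $n^{o(n)}$, and then reduce this factor to $e^{o(n)}$. Note that $M=n^{m+o(n)}$.

\begin{lemma}\label{lem:coarse}
If $\cF$ is admissible and $|\cF|\ge n^{m-o(n)}$, then $|\cF[S]|\ge n^{m-o(n)}$ for some set $S$ of $t$ edges.
\end{lemma}
\begin{proof}
Let $T$ be uniform in $\cF$, and let $H$ denote entropy to base $n$. For any random set $B$ of at most $n$ edges and any random tree $T'$, counting gives
\begin{equation}\label{eq:entropy}
H(B)\le\E|B|+o(n),\qquad H(B\mid T')\le\E|B\setminus T'|+o(n).
\end{equation}
Take $J$ from Corollary~\ref{cor:rank}(i) and put $S=T\setminus J(T)$. By some fixed rule, divide $J(T)$ into $O(1)$ blocks of prescribed sizes, each at most $\eps n/4$.

Let $B$ be one block, let $I$ be the list of the others, and put $k=m-1-|B|$. Since $H(I,B)\ge m-o(n)$, we have $H(I)=k+o(n)$ and $H(B\mid I)=|B|+o(n)$. Let $T'$ be a copy of $T$ that has the same $I$ and is conditionally independent of $T$ given $I$. Then $H(B\mid T')=H(B\mid I)$, so \eqref{eq:entropy} gives $\E|B\cap T'|=o(n)$.

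The set $X=T\cap T'$ determines $I$ up to $e^{O(n)}$ choices. By Corollary~\ref{cor:rank}(ii),
\[k-o(n)\le H(X)\le\E\max\big(|X|,(1-\eps/2)n\big)-t+o(n).\]
We have $|X|=k+t+|B\cap T'|-|S\setminus T'|$. So the maximum above is at most
\[k+t+|B\cap T'|-\min(|S\setminus T'|,\eps n/5).\]
It follows that $\E|S\setminus T'|=o(n)$. Hence $H(S\mid I)=H(S\mid T')=o(n)$, and $H(B\mid I,S)\ge|B|-o(n)$.

Summing over the blocks, the chain rule gives $H(T\mid S)\ge m-o(n)$. So some value of $S$ has the required property.
\end{proof}

\begin{defi}[piece]
A \emph{piece} of $\cF$ is a pair $(S,\cA)$ with $|S|\ge t$ and $\cA\subset\cF[S]$. Its \emph{weight} is $|\cA|(n/6)^{|S|-t}/M$. It is \emph{dense} if its weight is at least $e^{-o(n)}$, and \emph{$r$-spread} if $\cA(S)$ is $r$-spread.
\end{defi}

By \eqref{eq:theta}, the weight is at most $3^{t-|S|}$. So in a dense piece $S$ is nearly balanced and $|\cA|\ge e^{-o(n)}|\T_n[S]|$.

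We now use the familiar relation between trees and mappings \cite{Joy}. Let $f:[n]\to[n]$ be uniformly random. The \emph{arrow} at $v$ is the pair $vf(v)$, and $f\langle U\rangle$ is the set of edges that are arrows at vertices of $U$.

Given a forest $S$, fix a root component. A \emph{random source set} $U$ for $S$ consists of one uniform vertex from each other component, all choices being independent. Orienting a tree $T\in\T_n[S]$ towards the root and using Lemma~\ref{lem:count}, we get
\begin{equation}\label{eq:arrows}
\Pr\big[f\langle U\rangle=T\setminus S\big]=\prod_{i\ne\text{root}}\frac1{q_in}\ge\frac1{n|\T_n[S]|}.
\end{equation}

Let $\Omega(\cF)$ be the event that, for some $T\in\cF$, at least $m-\eps n/10$ edges of $T$ are arrows of $f$. Put $b=\lceil20/\eps\rceil$.

\begin{proposition}\label{prop:dense}
Let $\cF$ be admissible with $|\cF|=\beta M$, where $0<\beta\le1$.
\begin{enumerate}[(i)]
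\item $\Pr[\Omega(\cF)]\ge\beta^{b/(b+1)}e^{-o(n)}$.
\item If $\beta\ge e^{-o(n)}$, then $\cF$ has a dense piece.
\end{enumerate}
\end{proposition}
\begin{proof}
Divide $[n]$ into $b$ almost equal blocks. We use the Loomis--Whitney inequality \cite{LW} in the following form. If the event $E_a$ does not depend on the values of $f$ on the $a$th block, for $1\le a\le b$, then
\begin{equation}\label{eq:LW}
\max_a\Pr[E_a]\ge\Pr[E_1\cap\dots\cap E_b]^{1-1/b}.
\end{equation}
Passing to subsequences, we may assume that either $\beta\le n^{-cn}$ for a constant $c>0$, or $\beta\ge n^{-o(n)}$.

In the first case, Corollary~\ref{cor:rank}(i) gives $\beta n^me^{-O(n)}$ different forests $J(T)$. Each can be written as $f\langle U\rangle$ with $|U|=m-1$, and one set $U$ serves for a $2^{-n}$ fraction of them. So $f\langle U\rangle$ is one of these forests with probability at least $\beta e^{-O(n)}$. Such an $f$ stays in $\Omega(\cF)$ when it is changed on one block. By \eqref{eq:LW}, $\Pr[\Omega(\cF)]\ge\beta^{1-1/b}e^{-O(n)}$, which gives (i). From now on $\beta\ge n^{-o(n)}$.

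\emph{Step 1: a family of kernels.} By repeated use of Lemma~\ref{lem:coarse}, there is a family $\cC$ of $n^{o(n)}$ sets of size $t$ with $|\cF[\cC]|\ge|\cF|/2$. Choose an integer $d=o(n)$ so large that $|\cC|$, $1/\beta$ and $e^n$ are all $n^{o(d)}$.

While at least $|\cF|/4$ trees of $\cF[\cC]$ remain, do the following. Pick $S\in\cC$ such that the family $\cA$ of remaining trees through $S$ has at least $|\cF|/(4|\cC|)$ members. Pick $X_0\supset S$ of size $t+4d$ with $|\cA[X_0]|\ge n^{-8d}|\cA|$. Pick $X\supset X_0$ maximizing $|\cA[X]|n^{|X|/2}$. Put $S_X=S$ and $\cA_X=\cA[X]$, and remove $\cA_X$. The family $\cA_X(X)$ is $\sqrt n$-spread. By \eqref{eq:theta}, $(2/\sqrt n)^{|X|-t}\ge n^{-8d-o(d)}$, so $|X|\le t+17d$.

At the cost of a polynomial factor in the number of trees covered, we keep only sets $X$ of one size $t+D$ with
\[\alpha\le\frac{|\cA_X|}{M(2/n)^D}<2\alpha\]
for one $\alpha\le1$. Colour each edge blue or green with probability $n^{-1/4}$ each, and red otherwise. Keep $X$ if it is red and $\cA_X(X)$ has both a blue and a green member. By Theorem~\ref{thm:spread}, this has probability $e^{-o(n)}$. The intersection of two kept sets is the intersection of two trees of $\cF$.

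Put $Q=n^D$. We have found a family $\cX$ that avoids $[s,t-1]$ and satisfies
\begin{equation}\label{eq:X}
\beta\alpha^{-1}Qe^{-o(n)}\le|\cX|\le|\cC|e^nQ=Qn^{o(d)}.
\end{equation}
In particular, $\alpha\ge n^{-o(d)}$.

\emph{Step 2: the first moment.} Put $k=m-D-1$. For a $k$-set $U$ of vertices, let $\Omega_{X,U}$ be the event $f\langle U\rangle\in\cA_X(X)$. By \eqref{eq:arrows}, the event $\Omega_X=\bigcup_U\Omega_{X,U}$ has probability at least $\alpha/n$. Let $w=\alpha/(2^{n+1}bn)$, so $w=n^{-o(d)}$.

Let $V$ be the complement of a block. Call $X$ \emph{active}, with \emph{witness} $U$, if $\Pr[\Omega_{X,U}\mid f|_V]\ge w$. For each block, the probability that $\Omega_X$ holds and $X$ is not active is at most $2^nw$. So $X$ is active for all $b$ blocks at once with probability at least $\alpha/(2n)$. By \eqref{eq:LW}, for some block it is active with probability at least $\alpha^{1-1/b}/(2n)$.

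Fix a block that works for a $1/b$ fraction of $\cX$, and let $Z$ be the number of active sets. Then
\begin{equation}\label{eq:first}
\E Z\ge\beta\alpha^{-1/b}Qe^{-o(n)}\ge Qn^{-o(d)}.
\end{equation}
Every witness has $|U\cap V|\ge m-\eps n/10$. Hence $Z>0$ implies $\Omega(\cF)$.

\emph{Step 3: the second moment.} Choose a witness for each active set. We argue as in the Johnson bound for codes. By Cauchy--Schwarz and \eqref{eq:range}, the average of $|U\cap U'\cap V|$ over the $Z^2$ ordered pairs of active sets is at least
\[(m-\eps n/10)^2/n\ge s+3\eps n/4.\]
So at least $\eps Z^2/4$ of these pairs $(X,X')$ are \emph{linked}, meaning that $|U\cap U'\cap V|\ge s+\eps n/2$. We divide the linked pairs into three kinds.

(a) \emph{Pairs with $|S_X\cap S_{X'}|\ge t-d$.} Put $d'=\min(d,t)$. Given $X$, the set $X'$ contains one of the $e^{o(n)}$ subsets $Y\subset S_X$ of size $t-d'$. The family $\cX(Y)$ avoids $\{d'-1\}$, and its members have size $z=D+d'$, where $5d'\le z=o(n)$. By Proposition~\ref{prop:rank}, $|\cX(Y)|\le e^{o(n)}Q$. So there are at most $e^{o(n)}QZ$ linked pairs of this kind.

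(b) \emph{Other pairs with $|X\cap X'|>t-d/2$.} Up to symmetry, at least $d/4$ edges of $X\setminus S_X$ lie in $X'$. Choosing $X'$, then $S_X$, then $X$, we see that $\cX$ has at most $Q^2n^{-d/4+o(d)}$ such pairs in all.

(c) \emph{Pairs with $|X\cap X'|\le t-d/2$.} Fix $X,X'$, and fix $U,U'$ with $|U\cap U'\cap V|\ge s+\eps n/2$. Let $f'$ agree with $f$ on $V$ and be resampled elsewhere. The probability that $U$ and $U'$ are witnesses for $X$ and $X'$ is at most
\begin{equation}\label{eq:pair}
w^{-2}\sum_{T\in\cA_X,\ T'\in\cA_{X'}}\Pr\big[f\langle U\rangle=T\setminus X,\ f'\langle U'\rangle=T'\setminus X'\big].
\end{equation}
Sort the terms into $e^{O(n)}$ groups according to
\[Y=T\cap T'\cap(X\cup X')\quad\text{and}\quad i=|T\cap T'|-|Y|,\]
and put $a=|Y|-|X\cap X'|$. A non-zero term has $i\ge|U\cap U'\cap V|\ge s+\eps n/2$, and it is at most $4^nn^{i-2k}$. Given $T\cap T'$, the two trees have $2(k-i)-a$ edges left to choose. So a group contributes at most
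\[e^{O(n)}n^{-i-a}\,|\mathcal I_{|Y|+i}[Y]|\]
to the sum. This is always at most $e^{O(n)}n^{-a}$. If $a\le d/4$, then $|Y|\le t-d/4$, and Corollary~\ref{cor:rank}(iii) bounds it by $e^{O(n)}n^{-d/40}$. Thus \eqref{eq:pair} is at most $n^{-d/40+o(d)}$. By \eqref{eq:X}, the expected number of linked pairs of this kind is at most $Q^2n^{-d/40+o(d)}$.

By \eqref{eq:first}, the bounds in (b) and (c) are smaller than $Q\,\E Z$. Hence $\E Z^2\le e^{o(n)}Q\,\E Z$, and
\[1\ge\Pr[\Omega(\cF)]\ge\frac{(\E Z)^2}{\E Z^2}\ge\beta\alpha^{-1/b}e^{-o(n)}.\]
This gives (i) when $\alpha\le\beta^{b/(b+1)}$. Otherwise (i) follows from $\Pr[\Omega(\cF)]\ge\Pr[\Omega_X]\ge\alpha/n$. Finally, if $\beta\ge e^{-o(n)}$, the display forces $\alpha\ge e^{-o(n)}$, and every $(X,\cA_X)$ is a dense piece.
\end{proof}

\section{Theorems for Spread Approximations}

To \emph{refine} a piece $(S,\cA)$ is to replace it by a piece $(X,\cA[X])$ of the largest weight with $X\supset S$. The result is $(n/6)$-spread, and the weight does not decrease. We show that the forests of such pieces are $t$-intersecting. Call an edge $x\notin S$ \emph{popular} if $|\cA[\{x\}]|\ge\eps|\cA|/(18n)$.

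\begin{lemma}\label{lem:popular}
For a dense piece $(S,\cA)$, at least two thirds of the edges of $K_n$ are popular.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:balanced}, all but $o(n^2)$ edges $uv$ join two different components of order at most $q+1\le2/\eps$. By Lemma~\ref{lem:count}, a uniform tree of $\T_n[S]$ contains such an edge with probability $(1/q(u)+1/q(v))/n\ge\eps/n$.

Let $E$ be the set of unpopular edges of this type. If the lemma fails, then $|E|\ge n^2/9$. By Lemma~\ref{lem:det}(i) and Chernoff's bound, at most an $e^{-\eps n/72}$ fraction of $\T_n[S]$ has at most $\eps n/18$ edges in $E$. By Markov's inequality, half of $\cA$ has this property. So the piece is not dense.
\end{proof}

\begin{proposition}\label{prop:cross}
If $(S_1,\cA_1)$ and $(S_2,\cA_2)$ are dense $(n/6)$-spread pieces of an admissible family, then $|S_1\cap S_2|\ge t$.
\end{proposition}
\begin{proof}
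Put $Y=S_1\cap S_2$. We first show that $|Y|\ge t-o(n)$. Let $U_1,U_2$ be independent random source sets for $S_1,S_2$. By \eqref{eq:arrows}, each event $f\langle U_a\rangle\in\cA_a(S_a)$ has probability $e^{-o(n)}$. Apply the bounded differences inequality \cite{McD} to the Hamming distance from this event. With probability $1-o(1)$, there are trees $T_a\in\cA_a$ that differ from $S_a\cup f\langle U_a\rangle$ in $o(n)$ edges, for $a=1,2$.

Also with probability $1-o(1)$, only $o(n)$ arrows of $f$ are loops, lie in $2$-cycles, or belong to $S_1\cup S_2$. When all this holds, $T_1\cap T_2$ differs from $Y\cup f\langle U_1\cap U_2\rangle$ in $o(n)$ edges.

Lemma~\ref{lem:balanced} gives $\E|U_1\cap U_2|\ge h-o(n)$. So we can fix $U_1,U_2$ with $i=|U_1\cap U_2|\ge s+3\eps n/4$ such that the above holds for at least half of all $f$. Each value of $T_1\cap T_2$ comes from at most $n^{o(n)}$ restrictions of $f$ to $U_1\cap U_2$. Hence $|\mathcal I_j[Y]|\ge n^{i-o(n)}$ for some $j=|Y|+i+o(n)$. By Corollary~\ref{cor:rank}(iii), $|Y|\ge t-o(n)$.

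Now suppose that $|Y|<t$. Call the pieces \emph{separated} if no tree of $\cA_1$ meets $S_2\setminus S_1$ and no tree of $\cA_2$ meets $S_1\setminus S_2$. Both differences have $o(n)$ edges. So after discarding an $o(1)$ fraction of each family, the pieces are separated and $(n/12)$-spread. The following operation preserves these two properties and increases $|S_1\cap S_2|$ by exactly one.
\begin{enumerate}
\item Choose an edge that is popular for both pieces, using Lemma~\ref{lem:popular}. Add it to $S_1$ and $S_2$, and keep the trees through it. By spreadness and popularity, each edge outside $S_2$ now lies in an $O(1/n)$ fraction of $\cA_2$.
\item Refine the first piece. This adds $o(n)$ edges to $S_1$, none of them in $S_2$. Discard the $o(1)$ fraction of $\cA_2$ that meets them.
\item Refine the second piece. Discard the $o(1)$ fraction of $\cA_1$ that meets the new edges of $S_2$.
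\end{enumerate}
The operation reduces each weight by at most a constant factor. So the pieces stay dense during the $o(n)$ operations needed to reach $|S_1\cap S_2|=t-1$.

Finally, apply Theorem~\ref{thm:spread} to both sides of a random bipartition of the edges. We get $T_1\in\cA_1$ and $T_2\in\cA_2$ with $T_1\setminus S_1$ disjoint from $T_2\setminus S_2$. By separation $|T_1\cap T_2|=t-1$, a contradiction.
\end{proof}

The next result uses the peeling procedure of \cite{KZ,Kup}. The bound on $|\cW_j|$ and the final comparison follow Iarovikova and Kupavskii \cite{IK}. We give the proof because we need an explicit gap.

\begin{proposition}\label{prop:peel}
There is $\eps_0>0$ such that the following holds for large $n$ and all $2\le t\le n-2$. Let $\cS$ be a $t$-intersecting family of edge sets of size at most $t+\eps_0n$, with fewer than $t$ edges common to all its members. Then $|\T_n[\cS]|\le(1-1/n)M$.
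\end{proposition}
\begin{proof}
To \emph{reduce} a $t$-intersecting family is to replace members by proper subsets, merging duplicates, for as long as the family stays $t$-intersecting. Let $\cH_j$ be a reduction of $\cS$ for $j=\lfloor\eps_0n\rfloor$. For decreasing $j\ge2$, let $\cW_j$ be the family of $(t+j)$-sets in $\cH_j$, and let $\cH_{j-1}$ be a reduction of $\cH_j\setminus\cW_j$. Every member of $\cS$ contains a member of $\cH_1$ or of some $\cW_j$.

If $X$ is a proper subset of a member of $\cW_j$, then $|X\cap B|=t-a<t$ for some $B\in\cH_j$. Every member through $X$ contains $a$ elements of $B\setminus X$, and there are at most $\binom{j+a}a\le(j+1)^a$ ways to choose them. By downward induction, $|\cW_j[X]|\le(j+1)^{t+j-|X|}$.

If $A\in\cW_j$, then $|A\cap B|=t$ for some $B\in\cH_j$. A member that misses $i$ elements of $A\cap B$ contains $i$ elements of each of $A\setminus B$ and $B\setminus A$. Therefore
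\[|\cW_j|\le\sum_{i=0}^j\binom ti\binom ji^2(j+1)^{j-i}.\]
We have $\theta=2/n$ for $t<n/2$, and $(t+2)\theta\le0.91$ for $t\ge n/2$. So $t\theta\le1$. Put $y=3\eps_0$. For small $\eps_0$, \eqref{eq:theta} gives
\[\frac1M\sum_{j\ge2}|\T_n[\cW_j]|\le\sum_{j\ge2}\sum_{i=0}^j\binom ji^2\frac{y^{j-i}}{i!}\le e-2+e^4\sum_{l\ge1}(4y)^l\le0.73.\]

Suppose that $|X|\ge t$ and $|X\cap S|=t-a<t$ for some $S\in\cS$. A tree of $\T_n[\cS]$ through $X$ contains $a$ edges of $S\setminus X$. Hence
\begin{equation}\label{eq:miss}
|\T_n[\cS]\cap\T_n[X]|\le y\,\theta^{|X|-t}M.
\end{equation}
The members of $\cH_1$ have at most $t+1$ elements. So they all contain one $t$-set, or they are $(t+1)$-subsets of one $(t+2)$-set $Z$. In the first case \eqref{eq:miss} gives $|\T_n[\cS]|\le(0.73+y)M$. In the second case, if some $S\in\cS$ has $|S\cap Z|\le t$, then \eqref{eq:miss} applies to all but at most two of these subsets. This gives $|\T_n[\cS]|\le(0.73+2y+2\theta)M$.

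In the remaining case, every tree of $\T_n[\cS]$ has at least $t+1$ edges of $Z$. Then $|\T_n[\cS]|\le(t+2)\theta M$, which suffices unless $n/2-2\le t<n/2$. In that range $q=1$. If $Z$ is a matching, then $t+2=n/2$, and the number of such trees is
\[\big((t+2)\theta-(t+1)\theta^2\big)M\le(1-1/n)M.\]
Otherwise $t$ of the $(t+1)$-subsets of $Z$ contain two adjacent edges. Since $\psi(x)\le3/4$ for $x\ge3$, the number is at most $(2+3t/4)\theta M\le0.8M$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Let $\cF$ be admissible with $|\cF|\ge M$. Choose a set $S$ of $t$ edges for which $\cF'=\cF\setminus\T_n[S]$ is smallest, and write $|\cF'|=\beta M$. If $\beta=0$, then \eqref{eq:theta} shows that $S$ is balanced and $\cF=\T_n[S]$, as required. So suppose that $\beta>0$ along a sequence of instances.

\emph{The remainder is exponentially small.} Suppose that $\beta\ge e^{-o(n)}$ along a subsequence. As long as at least $\min(\beta,1)M/n$ trees of $\cF$ remain, Proposition~\ref{prop:dense}(ii) finds a dense piece among them. We refine it and remove its trees.

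By Proposition~\ref{prop:cross}, the forests of these pieces form a $t$-intersecting family $\cS$. They have size $t+o(n)$, and $|\T_n[\cS]|>(1-1/n)M$. By Proposition~\ref{prop:peel} they have $t$ common edges. Fewer than $\beta M$ trees of $\cF$ fail to contain these edges, contrary to the choice of $S$.

So $\beta\le e^{-c_0n}$ for a constant $c_0>0$. In particular $|\T_n[S]|\ge M/2$, and $S$ is nearly balanced. Let $\mu$ be the uniform measure on $\T_n[S]$. Since $|\cF|\ge|\T_n[S]|$,
\begin{equation}\label{eq:missing}
\mu(\T_n[S]\setminus\cF)\le2\beta.
\end{equation}
Let $\cB$ be the set of trees in $\T_n[S]$ that share at least $s$ edges with some tree of $\cF'$.

\emph{The set $\cB$ is large.} Choose a uniform vertex in every component of $S$, and record the arrows of $f$ at these $m$ vertices. Call the outcome a \emph{configuration}. Each configuration has probability $1/(n^2|\T_n[S]|)$. Call it \emph{useful} if at least $s+1$ of its arrows are distinct edges of one tree $T'\in\cF'$.

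If $f\in\Omega(\cF')$, then there are $m-\eps n/10$ vertices whose arrows are distinct edges of one such tree. By Lemma~\ref{lem:balanced}, on average at least $s+4\eps n/5$ of them are chosen. So the configuration is useful with conditional probability at least $\eps/2$. By Proposition~\ref{prop:dense}(i), the useful configurations have total probability at least $\beta^{b/(b+1)+o(1)}$.

A configuration defines a mapping on the components of $S$. Let $c$ be its number of cycles, including loops. The expected number of cycles of length $l$ is at most $1/l$, and disjoint cycles occur independently. So $\Pr[c\ge k]\le(1+\log n)^k/k!$. For $k=\lceil2\log(1/\beta)/\log n\rceil$ this is at most $\beta^{2-o(1)}$, and we discard these configurations.

In each remaining useful configuration, delete one arrow from every cycle. Together with $S$, the other arrows form a forest with $c$ components. Join them by $c-1$ edges of $T'$. The resulting tree has at least $s$ edges of $T'$, so it lies in $\cB$.

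The configuration can be recovered from this tree, the added edges and the deleted arrows. Each of the $c$ components contains both ends of one deleted arrow. So for a given $c$, a tree arises at most
\[\binom n{c-1}(n/c)^{2c}\le(en/c)^{3c}\]
times. This is $e^{o(n)}$ if $c\le n/\log n$, and at most $(e\log n)^{3k}$ otherwise. In both cases it is at most $\beta^{-o(1)}$. Hence
\[\mu(\cB)\ge\beta^{b/(b+1)+o(1)}.\]

\emph{Too many trees are missing.} Take $T$ from $\mu$, and take $j$ uniformly from $[0,m-1]$. Order $T\setminus S$ at random and delete its first $j$ edges. Complete the remaining forest to a uniformly random tree $T^*$. For each $j$ the transition probabilities are symmetric, so $T^*$ has distribution $\mu$.

Suppose that $T\in\cB$, and let $T'\in\cF'$ satisfy $|T\cap T'|\ge s$. We have $|S\cap T'|\le t-1$. So for every ordering, some $j$ leaves a forest with between $s$ and $t-1$ edges of $T'$. Since $s\ge1$, Lemma~\ref{lem:det}(ii) shows that the completion adds no edge of $T'$ with probability at least $n^{-9}/16$. In that event $T^*\notin\cF$. Therefore
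\[\mu(\T_n[S]\setminus\cF)\ge\frac{\mu(\cB)}{16n^{10}}\ge\beta^{b/(b+1)+o(1)}.\]
This contradicts \eqref{eq:missing}.
\end{proof}

\section{Open Problems}

\subsection{Questions for Larger \texorpdfstring{$t$}{t}}

Theorem~\ref{thm:single} leaves a window of width $o(n)$ around $n/3$. Is the threshold $n/3+\Theta(n/\log n)$? Beyond the threshold, we do not know the largest families that avoid $\{t-1\}$.

For $t=n-o(n)$, Theorem~\ref{thm:main} says only that the critical value of $s$ is $O(h+n/\log n)$. It would be interesting to find its asymptotic value there.

\subsection{Other Directions}

Our methods say nothing about small $n$, where the conjectures of \cite{source} on $t$-intersecting families are also expected to hold for $t\ge2$. One may also change the host graph. Intersecting families of spanning trees of $K_{n,n}$ were studied in \cite{BDGGL}. What is the threshold for one forbidden intersection in that setting?

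\end{document}
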